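# Exponential mixing for the strongly damped wave equation with pure-jump noise on seven modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Huang proved unique ergodicity, without a rate, for the strongly damped wave equation on $\mathbb T^3$ driven by a subordinated Brownian motion on $m$ Fourier modes. They need a balance condition, which they verify for large $m$ and a small cubic nonlinearity. We prove exponential mixing. For every real-analytic nonlinearity in their class, seven modes suffice, with no balance or smallness condition, and the Lévy measure may even be purely atomic. For their $C^2$ nonlinearities we obtain exponential mixing under an explicit rank condition, and also under their balance condition.

## 1. Introduction

### 1.1 Setting

Let $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$ and $A=-\Delta$, and let $P_0$ be the projection onto mean-zero functions. Let $H^r$ be the mean-zero Sobolev space with norm $\|h\|_r=\|A^{r/2}h\|$, where $\|\cdot\|$ is the $L^2$ norm. Let $(e_j)$ be a real Fourier basis with nondecreasing eigenvalues $\lambda_j$, so that $\lambda_1=\dots=\lambda_6=1$ and $\lambda_7=2$. Put $H_m=\operatorname{span}\{e_1,\dots,e_m\}$.

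We study $Z=(u,v)\in\mathbb H=H^1\times H^0$ solving
$$
du=v\,dt,\qquad dv+\bigl(Av+Au+P_0g(u)\bigr)dt=d\zeta_t. \tag{1.1}
$$
Its transition semigroup is $\mathcal P_t$. We make two standing assumptions. The first is that of Zhang and Huang [ZH].

**(G)** $g\in C^2(\mathbb R)$, $g(0)=0$ and $|g''(s)|\le C(1+|s|)$. The primitive $G(s)=\int_0^sg$ satisfies $G(s)\ge\alpha_0s^4$ and $sg(s)\ge\iota G(s)$ for some $\alpha_0,\iota>0$.

**(N)** $\zeta$ is a symmetric Lévy process in some $H_m$ with no Gaussian part. Its Lévy measure $\nu$ is infinite, and $\int\|y\|^2e^{\eta_0\|y\|}\nu(dy)<\infty$ for some $\eta_0\in(0,1]$.

Put $\mathcal E=\int\|y\|^2\nu(dy)$. The *active space* $E$ is the smallest subspace of $H_m$ with $\nu(H_m\setminus E)<\infty$. It exists because this property passes to finite intersections.

The noise of [ZH] has the following form.

**(W)** $\zeta_t=QW_{\sigma_t}$. Here $Q:\mathbb R^m\to H_m$ is an isomorphism and $W$ is a Brownian motion. The process $\sigma$ is an independent driftless subordinator with infinite activity and an exponential moment.

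In case (W), assumption (N) holds, and $E=H_m$ because $\nu$ is infinite and absolutely continuous.

### 1.2 Known results

The best results I know for (1.1) are those of [ZH], for noise (W).

- Their Theorem 1.2 gives uniqueness of the invariant measure, the e-property and Cesàro convergence. It requires a large $m$ and a "fixed-rank balance" inequality. They point out that their estimates do not yield this inequality merely by taking $m$ large.
- Their Corollary 1.3 verifies the inequality for $g(s)=as^3$, $m$ large and $a<a_*(m,Q,\sigma)$.
- Their Proposition 6.5 gives weak convergence of the transition laws for $g(s)=as^3$ with $a$ small, at any rank.

None of these gives a rate. As reported in [ZH], Li (2026) proved exponential mixing for finite-dimensional Gaussian forcing.

For other equations, subordinated Brownian forcing on a few modes is known to give unique ergodicity for the 2D Navier–Stokes and Boussinesq systems [PZZ, HPWZ]. Exponential mixing with degenerate jump noise is proved in [SXX] for bounded Lipschitz nonlinearities and a self-adjoint linear part. Liu and Lu [LL] proved exponential mixing for the weakly damped cubic wave equation with Brownian forcing on a few profiles. Their result, like the hypoelliptic theory of [HM], concerns Gaussian noise and polynomial nonlinearities.

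### 1.3 Main result

Let $w_1,\dots,w_d$ be a basis of $E$, and put $\mathbf e(x)=(w_1(x),\dots,w_d(x))$. Call $E$ *separating* if there is a null set $\mathcal Z\subset\mathbb T^3$ such that $\mathbf e(x)$ and $\mathbf e(x')$ are linearly independent for all distinct $x,x'\notin\mathcal Z$.

**Every $E\supset H_7$ is separating.** Take $\mathcal Z=\{e_7=0\}$, and suppose $\mathbf e(x')=c\,\mathbf e(x)$. Since $E$ contains all $\cos x_j$ and $\sin x_j$, either $c=1$ and $x'=x$, or $c=-1$ and $x'=x+(\pi,\pi,\pi)$. This translation fixes $e_7$, so the second case forces $e_7(x)=0$.

There are also separating spaces of dimension four. With $c_j=1+\cos x_j$, take the span of the trigonometric polynomials
$$
c_1c_2c_3\cos 2x_1,\qquad c_1c_2c_3\cos(2x_1)\tan(x_j/2)\quad(j=1,2,3).
$$

For a cost function $\varrho$, let $\mathcal W_\varrho(\mu,\mu')$ be the infimum of $\mathbb E\varrho(Y,Y')$ over all couplings of $\mu$ and $\mu'$. Write $\mathcal W$ for the cost $1\wedge\|z-z'\|_{\mathbb H}$.

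**Theorem 1.** *Assume (G), (N) and one of the following.*

*(a) $g$ is real-analytic and $E$ is separating.*

*(b) The noise is (W) and $\lambda_{m+1}\ge C_g\mathcal E^2$, where $C_g$ depends only on $g$.*

*(c) The hypotheses of [ZH, Theorem 1.2] hold.*

*Then (1.1) has a unique invariant probability measure $\mu_*$, and there are $C,\gamma>0$ such that*
$$
\mathcal W\bigl(\mathcal P_t(z,\cdot),\mu_*\bigr)\le C(1+\|z\|_{\mathbb H})e^{-\gamma t},\qquad z\in\mathbb H,\ t\ge0. \tag{1.2}
$$

Part (a) is the main result. In the setting of [ZH] it covers $g(s)=as^3$ for **every** $a>0$, **every** $m\ge7$ and **all** noise amplitudes. Even uniqueness is new in this range. It also covers non-polynomial nonlinearities such as $s^3+\sin s$.

No regularity of $\nu$ is needed in (a). For example, $\zeta$ may have seven independent coordinates, each with Lévy measure $\sum_n(\delta_{1/n!}+\delta_{-1/n!})$.

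Part (b) replaces the balance inequality by an explicit condition. Part (c) upgrades the conclusion of [ZH] under its own hypotheses, using one estimate proved there. Parts (a) and (b) take only pathwise well-posedness from [ZH].

I do not know whether analyticity can be dropped from (a), or whether uniqueness can fail when $m\le6$.

### 1.4 Method and credit

We cancel a perturbation of the initial state by shifting finitely many noise coordinates, following Kuksin, Nersesyan and Shirikyan [KNS]. The splitting of the linearization into stable and compact parts is used in [CXZ] and [LL]. The latter also uses a weaker coupling norm and the weighted distance of Section 7, within the weak Harris scheme of [HMS]. Contraction in logarithmic mean appears in [LLL].

Our noise coordinates are the jump times, as in Kulik's finite-dimensional work [K]. Proposition 8 adapts the semi-uniform ergodic theorem [SS]. The space $H^1\times H^{-1}$ is familiar from [KZ], and the role of non-polynomiality in Section 4 was suggested by [LLPS].

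The new ingredients are a measure-preserving coupling of jump times, a mixing criterion that does not require dense range, and an observability theorem for all analytic $g$ satisfying (G).

## 2. Preliminaries

### 2.1 Energy estimates

For every càdlàg path $\zeta$ in $H_m$ with $\zeta_0=0$ and every $z\in\mathbb H$, equation (1.1) has a unique solution with
$$
u\in C([0,T];H^1),\qquad \tilde v:=v-\zeta\in C([0,T];H^0)\cap L^2(0,T;H^1)
$$
for all $T$. This is the pathwise Galerkin argument of [ZH, Proposition 2.5].

With $\delta=1/8$, put
$$
V(u,v)=\tfrac12\|u\|_1^2+\tfrac12\|v\|^2+\delta(u,v)+\int G(u)\,dx,\qquad U=\sqrt{1+V}.
$$
Then $V\asymp\|z\|_{\mathbb H}^2+\|u\|_{L^4}^4$. The function $U$ is weakly lower semicontinuous, and $\mathcal B_R=\{U\le R\}$ is weakly compact. We write $U_t=U(Z_t)$.

The derivative of $V$ along the unforced equation is
$$
\mathcal LV=-\|v\|_1^2+\delta\|v\|^2-\delta(Au,v)-\delta\|u\|_1^2-\delta(g(u),u)\le-2cV-\tfrac12\|v\|_1^2, \tag{2.1}
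$$
where $c>0$ depends only on $g$. From now on $c$ denotes this constant.

The derivative of $V(u,\tilde v)$ contains the additional terms
$$
(Au,\zeta)-(\tilde v+\delta u,A\zeta)+\delta(\tilde v,\zeta)+(g(u),\zeta).
$$
They are bounded by $C\|\zeta\|(V^{1/2}+V^{3/4})$. Hence
$$
\frac d{dt}V(u,\tilde v)+cV(u,\tilde v)+\tfrac12\|\tilde v\|_1^2\le C(\|\zeta\|^2+\|\zeta\|^4). \tag{2.2}
$$

**Lemma 2.** *Suppose $z_n\rightharpoonup z$ in $\mathbb H$, and $\zeta^n\to\zeta$ boundedly and almost everywhere on $[0,T]$. Then $(u^n,\tilde v^n)\to(u,\tilde v)$ in $C([0,T];L^4\times H^{-1})$.*

*Proof.* By (2.2), $(u^n,\tilde v^n)$ is bounded in $L^\infty(0,T;\mathbb H)$ and $\tilde v^n$ is bounded in $L^2(0,T;H^1)$. The time derivatives are bounded in $L^\infty(0,T;H^0\times H^{-2})$. By Arzelà–Ascoli the sequence is precompact in the stated space.

The map $g:L^4\to L^{4/3}$ is continuous, so every limit solves the equation. The limit has $\dot u\in L^2(0,T;H^1)$ and $\partial_t\tilde v\in L^2(0,T;H^{-1})$, so it lies in the uniqueness class. ∎

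**Lemma 3.** *There is $K_0\ge1$ such that, for $0<\eta\le\eta_0$,*
$$
\mathbb E_ze^{\eta U_t}\le e^{\eta(e^{-ct}U(z)+K_0)},\qquad
\mathbb E_z\exp\Bigl(\eta c\int_0^tU_s\,ds\Bigr)\le e^{\eta(U(z)+cK_0t)}. \tag{2.3}
$$
*In particular $\mathcal P_tU\le e^{-ct}U+K_0$. Moreover, almost surely,*
$$
\liminf_{t\to\infty}\frac1t\int_0^tV(Z_s)\,ds\le\frac{\mathcal E}{4c}. \tag{2.4}
$$

*Proof.* The quantity $V(u,\tilde v+y)$ is a polynomial in $y\in H_m$ with absolutely continuous adapted coefficients. So the finite-dimensional Itô formula applies to smooth functions of $V(Z_t)$.

We have $U^2=a(u)+\frac12\|v+\delta u\|^2$ with $a(u)\ge1$. Thus the first two $v$-derivatives of $U$ are bounded by $1$. For a jump $y$, the second-order Taylor remainder of $e^{\eta U}$ is therefore at most $\eta\|y\|^2e^{\eta\|y\|}e^{\eta U}$. Also $\mathcal LV/(2U)\le c-cU$ by (2.1). By (N), the drift of $e^{\eta U_t}$ is at most $\eta c(K_0-U_t)e^{\eta U_t}$ for a suitable $K_0$.

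Consequently, for any $C^1$ function $\eta(s)\in(0,\eta_0]$, the process
$$
\exp\Bigl(\eta(s)U_s-\int_0^s\bigl[(\dot\eta(r)-c\eta(r))U_r+cK_0\eta(r)\bigr]dr\Bigr)
$$
is a positive local supermartingale, hence a supermartingale. The choices $\eta(s)=\eta e^{-c(t-s)}$ and $\eta(s)=\eta$ give (2.3).

Itô's formula for $V$ gives $2c\int_0^tV(Z_s)\,ds\le V(z)+\mathcal Et/2+M_t$. The martingale $M$ has jump integrand $(v+\delta u,y)+\frac12\|y\|^2$, so $\mathbb EM_t^2\le C_zt$. Hence $M_t/t\to0$ almost surely along a sequence of times, which gives (2.4). ∎

### 2.2 Linear equations

Constants in this subsection depend only on $g$. Put $\kappa=g'(0)\ge0$ and $f(s)=g(s)-\kappa s$. The map $u\mapsto f'(u)$ is locally Lipschitz from $L^4$ to $L^2$, and
$$
\|f'(u)\|\le C\sqrt V,\qquad \|f(u)\|\le CU^3.
$$

Let $S(t)$ be the semigroup of $\dot h=k$, $\dot k=-Ak-(A+\kappa)h$. Equip $X=H^1\times H^{-1}$ with the equivalent Hilbert norm
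$$
|(h,k)|^2=\|k\|_{-1}^2+\|k+Ah\|_{-1}^2+2\|h\|^2+2\kappa\|h\|_{-1}^2.
$$
Put $\mathcal N=\|k\|^2+\|h\|_1^2+\kappa\|h\|^2$. A calculation on each Fourier mode gives
$$
\tfrac d{dt}|(h,k)|^2=-2\mathcal N,\qquad \dot{\mathcal N}\le0,\qquad |(h,k)|^2\le4\mathcal N.
$$
Therefore
$$
|S(t)\xi|\le e^{-t/4}|\xi|,\qquad \|S(t)\xi\|_{\mathbb H}\le t^{-1/2}|\xi|. \tag{2.5}
$$

Solutions of (1.1) satisfy
$$
Z_t=S(t)z+O_t-\int_0^tS(t-s)\bigl(0,P_0f(u_s)\bigr)ds,\qquad O_t=\int_0^tS(t-s)(0,d\zeta_s). \tag{2.6}
$$
The process $O$ takes values in $H_m\times H_m$, has a continuous first component, and has bounded second moments. Since $S(t)$ commutes with $A^{1/2}$, it is also an exponentially stable semigroup on $H^2\times H^0$. In particular, $z\in H^2\times H^0$ implies $u\in C([0,T];H^2)$.

Identify $X^*$ with $H^{-1}\times H^1$ through the $L^2$ pairing, and denote the dual norm also by $|\cdot|$. For $q\in L^2$ put
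$$
B[q](h,k)=(0,P_0(qh)),\qquad B[q]^*(\chi,\psi)=(P_0(q\psi),0).
$$
Let $\Pi_n$ be the projection onto $H_n\times H_n$, with $\Pi_0=0$. Since $L^2\cdot H^1\subset L^{3/2}$ and $P_0L^{3/2}\subset H^{-1/2}$,
$$
\|(1-\Pi_n)B[q]\|+\|(1-\Pi_n)B[q]^*\|\le C\lambda_{n+1}^{-1/4}\|q\|. \tag{2.7}
$$

For $q\in C([0,T];L^2)$, define the evolution operators $J_{s,t}=J^q_{s,t}$ on $X$ by
$$
J_{s,t}=S(t-s)-\int_s^tS(t-r)B[q_r]J_{s,r}\,dr.
$$
They are strongly continuous in $(s,t)$. By Gronwall's inequality, $\|J_{s,t}\|\le\exp(C\int_s^t\|q_r\|dr)$, and $J_{s,t}^q$ is continuous in $q$ in operator norm, uniformly in $s,t$. By (2.7), $J_{s,t}-S(t-s)$ is a norm limit of finite-rank operators, hence compact.

For $\phi\in X^*$, put $\phi_s=(\chi_s,\psi_s)=J_{s,t}^*\phi$. Then
$$
\phi_s=S(t-s)^*\phi-\int_s^tS(r-s)^*B[q_r]^*\phi_r\,dr. \tag{2.8}
$$
So $\phi_s$ is continuous in $X^*$. Projecting on Fourier modes gives
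$$
\dot\psi=A\psi-\chi,\qquad \dot\chi=(A+\kappa)\psi+P_0(q\psi). \tag{2.9}
$$
Both right-hand sides are continuous in $H^{-1}$, so $\psi$ and $\chi$ are $C^1$ in $H^{-1}$. By duality and strong continuity, the first equation gives
$$
\partial_sJ_{s,t}(0,y)=J_{s,t}(-y,Ay),\qquad y\in H_m. \tag{2.10}
$$

Let $Z,Z'$ be solutions whose noises differ by a finite sum $\zeta'-\zeta=\sum_lx_l\mathbf 1_{[t_l,\infty)}$, with $0<t_l\le T$. Subtracting the two equations (2.6) gives the exact identity
$$
Z'_T-Z_T=J^{\bar q}_{0,T}(z'-z)+\sum_lJ^{\bar q}_{t_l,T}(0,x_l),\qquad \bar q=\int_0^1f'\bigl(u+s(u'-u)\bigr)ds. \tag{2.11}
$$

For equal noises, put $\Gamma_t=\exp\bigl(C_0\int_0^t(U_s+U'_s)\,ds\bigr)$ with $C_0$ large enough. Then (2.11) and (2.5) give
$$
|Z_t-Z_t'|\le\Gamma_t|z-z'|,\qquad
\|Z_t-Z_t'\|_{\mathbb H}\le\Gamma_t|z-z'|\Bigl(t^{-1/2}+C_0\int_0^t\frac{U_s+U_s'}{\sqrt{t-s}}\,ds\Bigr). \tag{2.12}
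$$
Write $\Sigma=U(z)+U(z')$ and $p_0=\min\{\frac12,\frac{c\eta_0}{2C_0}\}$. By (2.3) and Cauchy–Schwarz,
$$
(\mathbb E\Gamma_t^p)^{1/p}\le\exp\bigl(C_0\Sigma/c+2C_0K_0t\bigr),\qquad 0<p\le p_0. \tag{2.13}
$$

### 2.3 The jumps detect the active space

**Lemma 4.** *Almost surely the following holds for every $T$. If $\ell:[0,T]\to H_m^*$ is continuous and $\ell_s(\Delta\zeta_s)=0$ for all $s\in(0,T)$, then every $\ell_s$ vanishes on $E$.*

*Proof.* We construct a deterministic orthonormal basis of $E$. Suppose $w_1,\dots,w_j$ span $E_j\ne E$, starting from $E_0=\{0\}$. Minimality of $E$ gives $\nu(E\setminus E_j)=\infty$.

For $y\in E\setminus E_j$, let $n_j(y)$ be the normalized component of $y$ orthogonal to $E_j$. By compactness of the sphere, there is a unit vector $w_{j+1}\in E\ominus E_j$ such that $\nu(n_j^{-1}(\mathcal O))=\infty$ for every neighbourhood $\mathcal O$ of $w_{j+1}$.

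Almost surely, for every $j$ and every such $\mathcal O$, every time interval contains a jump in $n_j^{-1}(\mathcal O)$. Indeed, countably many neighbourhoods and intervals suffice. If all $\ell_s$ vanish on $E_j$, then $\ell_s(n_j(\Delta\zeta_s))=0$ at these jumps. By continuity, $\ell_s(w_{j+1})=0$ for all $s$. Induction finishes the proof. ∎

The exceptional set does not depend on $\ell$, so $\ell$ may depend on the whole noise path.

## 3. A mixing criterion

Let
$$
\mathcal C=\{(-w,Aw):w\in E\}.
$$
By (2.10), these are the directions produced by moving jump times. For noise (W) we can also vary the jump sizes, and we then allow the *second choice* $\mathcal C=H_m\times H_m$.

Call $\phi\in X^*$ *invisible on $[s,t]$* if $J_{r,t}^*\phi$ annihilates $\mathcal C$ for all $r\in[s,t]$. Define
$$
D_{s,t}=\max\Bigl\{e^{-(t-s)/4},\ \sup\bigl\{|J_{s,t}^*\phi|:\ |\phi|\le1,\ \phi\text{ invisible on }[s,t]\bigr\}\Bigr\}.
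$$
Unless stated otherwise, the potential is $q=f'(u)$ along the solution. The definition gives
$$
D_{s,t}\le D_{s,r}D_{r,t},\qquad -\frac{t-s}4\le\log D_{s,t}\le C_0\int_s^tU_r\,dr. \tag{3.1}
$$

**Theorem 5.** *Assume (G) and (N). Suppose that, for an allowed choice of $\mathcal C$ and every $z\in H^2\times H^0$,*
$$
\liminf_{t\to\infty}\frac1t\log D_{0,t}<0\qquad\mathbb P_z\text{-almost surely}. \tag{H}
$$
*Then the conclusion of Theorem 1 holds.*

We verify (H) in Section 4 and prove Theorem 5 in Sections 5–7. The next lemma is the reason for including $e^{-(t-s)/4}$ in the definition of $D$.

**Lemma 6.** *Let $q_n\to q$ in $C([0,T];L^2)$, $|\phi^n|\le1$ and $\phi^n\rightharpoonup\phi$. If $\phi$ is invisible on $[0,T]$ for $q$, then*
$$
\limsup_n|(J^{q_n}_{0,T})^*\phi^n|\le D^q_{0,T}.
$$
*In particular, $q\mapsto D^q_{0,T}$ is upper semicontinuous.*

*Proof.* Write $J=J^q_{0,T}$ and $D=D^q_{0,T}$. Compactness of $J-S(T)$ gives
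$$
(J^{q_n}_{0,T})^*\phi^n=J^*\phi+S(T)^*(\phi^n-\phi)+o(1).
$$
The second term tends weakly to zero, and $\limsup|\phi^n-\phi|^2\le1-|\phi|^2$. So the upper limit of the squared norm is at most
$$
D^2|\phi|^2+e^{-T/2}(1-|\phi|^2)\le D^2.
$$
The last assertion follows because a weak limit of covectors invisible for $q_n$ is invisible for $q$. ∎

## 4. Proof of Theorem 1 from Theorem 5

### 4.1 Part (a)

Use the first choice of $\mathcal C$. The next proposition gives $D_{0,t}=e^{-t/4}$, hence (H).

**Proposition 7.** *Let $g$ be real-analytic, $E$ separating and $z\in H^2\times H^0$. Almost surely, for every $T>0$, the only covector invisible on $[0,T]$ is zero.*

*Proof.* Fix a path for which Lemma 4 holds, and let $\phi$ be invisible. By (2.9), this means that $(\psi_s,w)$ is constant in $s$ for each $w\in E$. It suffices to prove $\psi\equiv0$, since then $\chi=A\psi-\dot\psi\equiv0$. Recall that $u\in C([0,T];H^2)$, so $u$ is bounded and continuous in $(s,x)$.

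**Step 1: differentiation across jumps.** For $F\in C^\infty(\mathbb R)$ and a trigonometric polynomial $p$, put
$$
I_{F,p}(s)=\int F(u_s)\,p\,\psi_s\,dx.
$$
The path $u$ has one-sided derivatives $v_{s\pm}$ in $L^2$. Also $F(u_s)p\in H^1(\mathbb T^3)$, and $\psi$ is continuous in $H^1$ and $C^1$ in $H^{-1}$. Hence $I_{F,p}$ has one-sided derivatives
$$
\int F'(u_s)\,v_{s\pm}\,p\,\psi_s\,dx+\bigl(\dot\psi_s,P_0(F(u_s)p)\bigr).
$$
Their difference is $\int F'(u_s)\,\Delta\zeta_s\,p\,\psi_s\,dx$. Lemma 4 therefore gives
$$
I_{F,p}\text{ differentiable on }(0,T)\quad\Longrightarrow\quad I_{F',pw}\equiv0\ \text{ for all }w\in E. \tag{4.1}
$$

Let $\mathcal M\supset E$ be the space of mean-zero trigonometric polynomials $\varphi$ for which $(\psi_s,\varphi)$ is constant. For $\varphi\in\mathcal M$, equation (2.9) gives
$$
0=\frac{d^2}{ds^2}(\psi,\varphi)=(\psi,A^2\varphi)-(\chi,A\varphi)-(\psi,(A+\kappa)\varphi)-I_{f',\varphi}.
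$$
So $I_{f',\varphi}$ is $C^1$. Iterating (4.1), we obtain for every $s$
$$
\int g^{(k+1)}(u_s)\,\varphi\,y_1\cdots y_k\,\psi_s\,dx=0,\qquad k\ge1,\ \varphi\in\mathcal M,\ y_1,\dots,y_k\in E. \tag{4.2}
$$

We use separation as follows. The maps $x\mapsto[\mathbf e(x)]\in\mathbb{RP}^{d-1}$ and $x\mapsto\mathbf e(x)\otimes\mathbf e(x)$ are continuous and injective off $\mathcal Z$. Suppose $\rho\in L^1$, and the image of $\rho\,dx$ under one of these maps vanishes. Then $\rho$ has integral zero over every compact set disjoint from $\mathcal Z$, so $\rho=0$.

**Step 2: $g$ is not a polynomial.** Fix $s$ and drop it from the notation. For $w\in E$, the function $t\mapsto\int g(u+tw)\psi\,dx$ is real-analytic on $\mathbb R$, since $u$ and $w$ are bounded. By (4.2), its derivatives of order at least two vanish at $0$. Hence
$$
a\longmapsto\int g\bigl(u(x)+a\cdot\mathbf e(x)\bigr)\psi(x)\,dx
$$
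is affine on $\mathbb R^d$.

For $\alpha\in C_c^\infty(\mathbb R^d\setminus\{0\})$, with Fourier transform $\hat\alpha$, put
$$
\Theta_\alpha(x)=\int_{\mathbb R^d}g\bigl(u(x)+a\cdot\mathbf e(x)\bigr)\hat\alpha(a)\,da.
$$
This is continuous in $x$, because $g$ has polynomial growth. All moments of $\hat\alpha$ vanish, so Fubini's theorem gives $\int\Theta_\alpha\psi\,dx=0$.

Fix $x\notin\mathcal Z$. The functional $\alpha\mapsto\Theta_\alpha(x)$ is the Fourier transform of the tempered function $a\mapsto g(u(x)+a\cdot\mathbf e(x))$. This has two consequences.

- The function is constant along $\mathbf e(x)^\perp$. So $\Theta_\alpha(x)$ depends only on the restriction of $\alpha$ to the line $\mathbb R\mathbf e(x)$.
- The function is not a polynomial, so its Fourier transform is not supported at the origin. Thus $\Theta_\alpha(x)\ne0$ for some $\alpha$.

By the first point, $\Theta_{\beta\alpha}(x)=\beta([\mathbf e(x)])\Theta_\alpha(x)$ for every $\beta\in C^\infty(\mathbb{RP}^{d-1})$. Hence the image of $\Theta_\alpha\psi\,dx$ under $[\mathbf e]$ vanishes, and $\Theta_\alpha\psi=0$ almost everywhere. By the second point, countably many of the open sets $\{\Theta_\alpha\ne0\}$ cover $\mathbb T^3\setminus\mathcal Z$. So $\psi=0$.

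**Step 3: $g$ is a polynomial.** By (G) it has degree three. Let $E^2$ be the span of the products of two elements of $E$. Then (4.2) with $k=2$ says
$$
(\psi_s,p\varphi)=0,\qquad p\in E^2,\ \varphi\in\mathcal M. \tag{4.3}
$$
Note that $\dim E^2\ge3$. Indeed, $E$ contains two independent functions $w,w'$. A nonzero quadratic form in $w,w'$ factors over $\mathbb C$ into two nonzero trigonometric polynomials, so it is not the zero function.

We show that $\mathcal M$ is dense in $H^0$. By (4.3), the bounded self-adjoint operators $T_ph=P_0(ph)$ on $H^0$ preserve $\mathcal M$. They therefore preserve its orthogonal complement $\mathcal M^\perp$. For $\varphi\in\mathcal M$, $\varphi'\in\mathcal M^\perp$ and $p,p'\in E^2$, it follows that
$$
\int pp'\varphi\varphi'\,dx=|\mathbb T^3|^{-1}(p,\varphi)(p',\varphi').
$$
The left side is symmetric in $p,p'$. So the functionals $(\cdot,\varphi)$ and $(\cdot,\varphi')$ on $E^2$ are linearly dependent.

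Suppose both were nonzero for some pair $\varphi,\varphi'$. Then all functionals $(\cdot,h)$, $h\in H^0$, would be multiples of a single one. This would give $\dim P_0E^2\le1$, contradicting $\dim E^2\ge3$.

Hence one of $\mathcal M,\mathcal M^\perp$ is orthogonal to $E^2$. On that space $T_p$ is multiplication by $p$, so the space is invariant under multiplication by $E^2$. In either case
$$
\int p_1\cdots p_k\,\varphi\varphi'\,dx=0,\qquad k\ge0,\ p_i\in E^2.
$$
By Weierstrass's theorem, the image of $\varphi\varphi'dx$ under $\mathbf e\otimes\mathbf e$ vanishes. So $\varphi\varphi'=0$. Taking $\varphi\in E\setminus\{0\}$, whose zero set is null, gives $\varphi'=0$. Thus $\mathcal M$ is dense.

Now (4.3) shows that $p\psi_s$ is constant in $x$ for every $p\in E^2$. Since $\dim E^2>1$, this constant is zero for some $p\ne0$. Hence $\psi_s=0$. ∎

**Remark.** Among the spaces $H_m$, the value $m=7$ is optimal for Proposition 7. Let $g$ be odd and $m\le6$. States that change sign under translation by $(\pi,\pi,\pi)$ form an invariant subspace. Along such states, every covector fixed by this translation is invisible.

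### 4.2 Part (b)

Take $\mathcal C=H_m\times H_m$. An invisible covector satisfies $\phi_s=(1-\Pi_m)\phi_s$. Apply $1-\Pi_m$ to (2.8), and use (2.5), (2.7) and Gronwall's inequality. This gives
$$
\log D_{0,t}\le-\frac t4+C\lambda_{m+1}^{-1/4}\int_0^t\sqrt{V(Z_s)}\,ds,
$$
where $C$ depends only on $g$. By Jensen's inequality and (2.4),
$$
\liminf_{t\to\infty}\frac1t\log D_{0,t}\le-\frac14+C\lambda_{m+1}^{-1/4}\Bigl(\frac{\mathcal E}{4c}\Bigr)^{1/2}.
$$
This is negative when $\lambda_{m+1}\ge C_g\mathcal E^2$ with $C_g$ large enough.

### 4.3 Part (c)

Again take $\mathcal C=H_m\times H_m$. Under the balance condition, the proof of [ZH, Proposition 5.6] provides the following for each initial state.

- There are times $t_n$ (there called $\tau_{2n}$) with i.i.d. positive increments of finite mean.
- There are random variables $Y_n\ge0$ and events $\Omega_L$ with $\mathbb P(\Omega_L)\to1$ and $\mathbb E[Y_n\mathbf 1_{\Omega_L}]\le C_L2^{-n}$.
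- For all $\xi\in\mathbb H$, the $\mathbb H$-distance from $J_{0,t_n}\xi$ to the span of $\{J_{s,t_n}(0,y):s\le t_n,\ y\in H_m\}$ is at most $Y_n^{1/4}\|\xi\|_{\mathbb H}$.

Here $Y_n$ is the right side of the iterated residual bound in that proof, which does not depend on $\xi$. By Borel–Cantelli, $Y_n$ decays exponentially almost surely.

Apply this to the solution restarted at time $1$. Invisible covectors annihilate the span above, and $J_{0,1}:X\to\mathbb H$ is bounded by (2.5). Hence $D_{0,1+t_n}$ decays exponentially in $n$. The law of large numbers for $t_n$ gives (H). ∎

## 5. Uniform logarithmic contraction

From now on assume (H), and put $a_n(z)=\mathbb E_z\log D_{0,n}$.

**Proposition 8.** *There is a constant $K_1>0$ such that*
$$
\sup_{z\in\mathbb H}\bigl(a_n(z)-K_1U(z)\bigr)\longrightarrow-\infty\qquad(n\to\infty).
$$
*Also, $\mathcal P_t$ has an invariant probability measure $\mu_*$ with $\int U\,d\mu_*<\infty$.*

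*Proof.* By (3.1), Lemma 3 and the Markov property,
$$
a_{n+k}\le a_n+\mathcal P_na_k,\qquad -n/4\le a_n\le C_0n(U+K_0). \tag{5.1}
$$
By Lemmas 2 and 6, $D_{0,n}$ is pathwise weakly sequentially upper semicontinuous in $z$. By (2.3) and (3.1), $\log D_{0,n}$ is uniformly integrable for $z\in\mathcal B_R$. So $a_n$ is weakly sequentially upper semicontinuous.

**Step 1: limit measures.** Let $z_j\in\mathcal B_R$ and $n_j\to\infty$, and put
$$
\mu_j=\frac1{n_j}\sum_{i=0}^{n_j-1}\mathcal P_i(z_j,\cdot).
$$
Give $\mathbb H$ the metric of $H^0\times H^{-1}$. This metric has the same Borel sets, induces the weak topology on each $\mathcal B_L$, and makes $\mathcal B_L$ compact. By (2.3), $\sup_j\int U^2d\mu_j<\infty$. So along a subsequence $\mu_j$ converges to a probability measure $\mu$ with $\int U^2d\mu<\infty$.

If $F$ is weakly sequentially upper semicontinuous and $-C\le F\le CU$, then
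$$
\limsup_j\int F\,d\mu_j\le\int F\,d\mu. \tag{5.2}
$$
To see this, add a constant so that $F\ge0$. Apply the portmanteau theorem to the bounded upper semicontinuous function $F\mathbf 1_{\mathcal B_L}$. The remaining integral is $O(1/L)$, uniformly in $j$.

For $F$ bounded and continuous in the new metric, Lemma 2 lets us apply (5.2) to $\pm\mathcal P_1F$. Since $\int(\mathcal P_1F-F)\,d\mu_j\to0$, we get $\mu\mathcal P_1=\mu$. Thus $\mu_*=\int_0^1\mu\mathcal P_t\,dt$ is invariant and integrates $U$.

The measure $\mu$ is carried by $H^2\times H^0$. Indeed, (2.6), stability of $S(t)$ on that space, and $\|f(u)\|\le CU^3$ give
$$
\mathbb E_z\|\Pi_LZ_t\|_{H^2\times H^0}\le C_R\bigl(\lambda_L^{1/2}e^{-t/4}+1\bigr),\qquad z\in\mathcal B_R.
$$
So $\int\|\Pi_Lz\|_{H^2\times H^0}\,d\mu\le C_R$ for every $L$, and monotone convergence applies.

**Step 2: $\sup_{\mathcal B_R}a_n\to-\infty$ for every $R$.** Otherwise $a_{n_j}(z_j)$ is bounded below for some $z_j\in\mathcal B_R$ and $n_j\to\infty$. Let $\mu$ be the limit measure from Step 1.

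Fix $k$. Split $[0,n]$ into blocks of length $k$ and two shorter end pieces. Apply (5.1) and average over the $k$ possible offsets. This gives
$$
a_n(z)\le\frac1k\sum_{i=0}^{n-1}\mathcal P_ia_k(z)+C_{k,R},\qquad z\in\mathcal B_R.
$$
Dividing by $n=n_j$ and using (5.2), we find $\int a_k\,d\mu\ge0$ for every $k$.

Under $\mathbb P_\mu$ the process is stationary under integer time shifts. By Kingman's subadditive ergodic theorem, $n^{-1}\log D_{0,n}$ converges almost surely to some $\Lambda$ with
$$
\mathbb E_\mu\Lambda=\inf_k\frac1k\int a_k\,d\mu\ge0.
$$
On the other hand, for $t\in[n,n+1]$,
$$
\log D_{0,n+1}\le\log D_{0,t}+C_0\int_n^{n+1}U_s\,ds.
$$
The last term is almost surely $o(n)$ by stationarity. Since $\mu(H^2\times H^0)=1$, condition (H) gives $\Lambda<0$ almost surely. This is a contradiction.

**Step 3: all initial states.** Put
$$
K_1=\frac{C_0+1}{1-e^{-c}},\qquad b_n=a_n+K_1(\mathcal P_nU-U).
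$$
Then $b_{n+k}\le b_n+\mathcal P_nb_k$ and $b_1\le C-U$. So $\bar b_n:=\sup_zb_n(z)$ is finite, and $b_1\le-1$ outside some $\mathcal B_R$.

Since $b_n\le a_n+K_1K_0$, Step 2 gives an $n_1$ with $b_{n_1}\le-1$ on $\mathcal B_R$. Thus
$$
\bar b_n\le-1+\max\{\bar b_{n-1},\bar b_{n-n_1}\},\qquad n>n_1.
$$
Hence $\bar b_n\to-\infty$. Finally, $a_n-K_1U\le b_n$. ∎

## 6. Coupling by moving jumps

Put $K=1+\max\{K_1,C_0/c\}$, and recall that $\Sigma=U(z)+U(z')$.

**Proposition 9.** *For every $M>0$ and every sufficiently large integer $T$, there are $p\in(0,p_0/2]$ and $r>0$ with the following property. Whenever $|z-z'|\le r$, some coupling $(Y,Y')$ of $\mathcal P_T(z,\cdot)$ and $\mathcal P_T(z',\cdot)$ satisfies*
$$
\bigl(\mathbb E|Y-Y'|^p\bigr)^{1/p}\le e^{K\Sigma-M}|z-z'|. \tag{6.1}
$$

*Proof.* **Step 0: reduction to a sequence.** Take $T$ so large that $a_T\le K_1U-M-2$, and write $D=D_{0,T}$. Put $R=M+2C_0K_0T$. If $\Sigma\ge R$, the coupling with equal noises satisfies (6.1) for every $p\le p_0$, by (2.12) and (2.13).

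On $\mathcal B_R$, the quantity $\mathbb E_ze^{p_0|\log D|}$ is bounded. Taylor's formula gives $\mathbb E_zD^p\le1+pa_T(z)+Cp^2$ there, for $p\le p_0/2$. Fix such a $p$ so small that
$$
(\mathbb E_zD^p)^{1/p}\le e^{K_1U(z)-M-1},\qquad z\in\mathcal B_R. \tag{6.2}
$$

Suppose no $r$ works. Then there are $z_n,z_n'\in\mathcal B_R$ for which every coupling violates (6.1), with $\xi_n=z_n'-z_n\ne0$ and $|\xi_n|\to0$. Along a subsequence, $z_n$ and $z_n'$ converge weakly to the same point $z_0$, and $U(z_0)\le\liminf U(z_n)$.

From now on $q$, $J=J^q_{0,T}$ and $D$ refer to the solution starting at $z_0$. For each $\varepsilon>0$ we construct couplings with
$$
\limsup_n\frac{\mathbb E|Y_n-Y_n'|^p}{|\xi_n|^p}\le2^p\,\mathbb ED^p+\varepsilon. \tag{6.3}
$$
In view of (6.2) and $2<e$, this contradicts the choice of $z_n,z_n'$.

**Step 1: coordinates for the noise.** On $[0,T]$, represent the noise as
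$$
\zeta_t=\sum_iy_i\mathbf 1_{\{\tau_i\le t\}}.
$$
The $y_i$ form a Poisson process of intensity $T\nu$. The numbers $\theta_i=\tau_i/T$ are i.i.d. uniform on $(0,1)$ and independent of $(y_i)$. By symmetry and Doob's inequality, the series converges uniformly almost surely along a suitable sequence of truncation levels.

For the second choice of $\mathcal C$, write instead $y_i=\sqrt{r_i}\,Q\gamma_i$. Here the $r_i$ are the jump sizes of $\sigma$, and the $\gamma_i$ are independent standard Gaussian vectors. In this case let the sequence $(\theta_j)$ list both the numbers $\tau_i/T$ and the numbers $\Phi(\gamma_i^l)$, where $\Phi$ is the normal distribution function.

In both cases the $\theta_j$ are i.i.d. uniform and independent of the remaining data. Each $\theta_j$ affects only one pair $(\tau_i,y_i)$, and does so smoothly.

Given $N$, write the sample point as $\omega=(\vartheta,\varpi)$, where $\vartheta=(\theta_1,\dots,\theta_N)$ and $\varpi$ contains everything else. For almost every $\varpi$ the noise is defined for all $\vartheta\in(0,1)^N$. For any potential $\tilde q$, put
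$$
\Psi^{\tilde q}(\vartheta)=\sum_iJ^{\tilde q}_{\tau_i,T}(0,y_i),
$$
summed over the finitely many $i$ affected by $\vartheta$. By (2.10), $\Psi^{\tilde q}$ is $C^1$ in $\vartheta$ for fixed $\tilde q$. Its derivative $\nabla\Psi^{\tilde q}(\vartheta):\mathbb R^N\to X$ is jointly continuous in $(\tilde q,\vartheta)$.

**Step 2: a linear control.** We claim that for almost every $\omega$ and all large $N$, there is a linear map $\mathsf R:X\to\mathbb R^N$ with
$$
\|\mathsf R\|<N,\qquad \|J+\nabla\Psi^q(\vartheta)\mathsf R\|<\tfrac32D. \tag{6.4}
$$

The vector $x_j=\partial_j\Psi^q(\vartheta)$ does not depend on $N\ge j$. Suppose a covector annihilates every $x_j$. For the first choice of $\mathcal C$, this says that $(\dot\psi_{\tau_i},y_i)=0$ for all $i$, so the covector is invisible by Lemma 4. For the second choice, $\psi_{\tau_i}\perp H_m$ at a dense set of times, so it is invisible by continuity and (2.9).

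Let $\pi_N$ be the orthogonal projection of $X$ onto $\operatorname{span}\{x_1,\dots,x_N\}$. Then
$$
\|(1-\pi_N)J\|=\sup\{|J^*\phi|:\ |\phi|\le1,\ \phi(x_j)=0\text{ for }j\le N\}.
$$
As $N\to\infty$, weak limit points of near-maximizers are invisible. By Lemma 6, $\|(1-\pi_{N_0})J\|<\frac32D$ for some $N_0$.

Choose a bounded $\mathsf R:X\to\mathbb R^{N_0}$ with $\nabla\Psi^q(\vartheta)\mathsf R=-\pi_{N_0}J$. Padding it with zeros gives (6.4) for all large $N$. We will not need $\mathsf R$ to be measurable in $\omega$.

**Step 3: good cells.** Up to a null set, partition $(0,1)^N$ into open dyadic cubes $I$ of side $2^{-k}$. Let $D_{N,k}^p$ be the average of $D^p$ over the cube containing $\vartheta$, with $\varpi$ fixed. Then $\mathbb ED_{N,k}^p=\mathbb ED^p$. By martingale convergence, $D_{N,k}\to D$ almost surely as $k\to\infty$.

Call a cell $(I,\varpi)$ *good for $n$* if there is $b\in\mathbb Q^N$ with $|b|\le N|\xi_n|$ such that
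$$
|Z_T(z_n';\vartheta+b,\varpi)-Z_T(z_n;\vartheta,\varpi)|\le2D_{N,k}|\xi_n| \tag{6.5}
$$
for almost every $\vartheta\in I\cap(I-b)$. The union $\mathcal G=\mathcal G(N,k,n)$ of the good cells is measurable, by Fubini's theorem. We claim that
$$
\liminf_{N\to\infty}\ \liminf_{k\to\infty}\ \liminf_{n\to\infty}\ \mathbf 1_{\mathcal G(N,k,n)}=1\quad\text{almost surely}. \tag{6.6}
$$

Fix $\omega=(\vartheta_0,\varpi)$, $N$ and $\mathsf R$ as in (6.4). Choose $b_n\in\mathbb Q^N$ with $|b_n-\mathsf R\xi_n|\le|\xi_n|/n$. Then $|b_n|\le N|\xi_n|$ for large $n$. By (2.11), the difference in (6.5), with $b=b_n$, equals
$$
J^{\bar q}_{0,T}\xi_n+\int_0^1\nabla\Psi^{\bar q}(\vartheta+sb_n)\,b_n\,ds.
$$
By Lemma 2, $\bar q\to q$ in $C([0,T];L^2)$ as $(n,\vartheta)\to(\infty,\vartheta_0)$. In this joint limit the difference is therefore
$$
\bigl(J+\nabla\Psi^q(\vartheta_0)\mathsf R\bigr)\xi_n+o(|\xi_n|).
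$$
Its norm is at most $\frac32D(\omega)|\xi_n|$ for all large $n$ and all $\vartheta$ in a fixed neighbourhood of $\vartheta_0$. For large $k$, the cube containing $\vartheta_0$ lies in this neighbourhood, and $2D_{N,k}(\omega)\ge\frac32D(\omega)$. This proves (6.6).

Applying Fatou's lemma three times, we can choose $N$ and $k$ so that $\limsup_n\mathbb P(\mathcal G^c)$ is as small as we wish.

**Step 4: the coupling.** On each good cell, take the first admissible $b$ in a fixed enumeration of $\mathbb Q^N$. Translate $\vartheta$ by $b$ modulo $2^{-k}\mathbb Z^N$, so that it stays in its cube. On the other cells do nothing. The resulting map $\omega\mapsto\omega'$ is measurable and preserves $\mathbb P$. Hence
$$
Y_n=Z_T(z_n;\omega),\qquad Y_n'=Z_T(z_n';\omega')
$$
is a coupling of the two transition laws.

Let $\mathcal F\subset\mathcal G$ be the event that $\vartheta+b$ leaves its cube. Then $\mathbb P(\mathcal F)\le N^22^k|\xi_n|$. Use (6.5) on $\mathcal G\setminus\mathcal F$. On $\mathcal G^c$, use (2.12), (2.13) and Cauchy–Schwarz. On $\mathcal F$, use Cauchy–Schwarz and the moment bound (2.3) for each marginal. This gives
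$$
\mathbb E|Y_n-Y_n'|^p\le\Bigl(2^p\,\mathbb ED^p+C\,\mathbb P(\mathcal G^c)^{1/2}\Bigr)|\xi_n|^p+C\bigl(N^22^k|\xi_n|\bigr)^{1/2},
$$
with $C$ independent of $N,k,n$. Since $p\le1/4$, the last term is $o(|\xi_n|^p)$ for fixed $N,k$. This proves (6.3). ∎

## 7. Proof of Theorem 5

We use the weak Harris argument of [HMS] and include the details. We need one standard consequence of convexity of the transport cost [V, Theorem 4.8]. For a continuous cost $\varrho\ge0$ and any coupling $\pi$ of $\mu,\mu'$,
$$
\mathcal W_\varrho(\mu\mathcal P_t,\mu'\mathcal P_t)\le\int\mathcal W_\varrho\bigl(\mathcal P_t(z,\cdot),\mathcal P_t(z',\cdot)\bigr)\,\pi(dz,dz'). \tag{7.1}
$$
Abbreviate the integrand by $\mathcal W_\varrho^t(z,z')$.

**A contracting cost.** Apply Proposition 9 with $M=4KK_0+1$ and $T$ so large that also $e^{-cT}\le1/4$. Fix $0<\epsilon\le\min\{p/2,\eta_0/(8K)\}$, and put
$$
\varrho(z,z')=1\wedge\bigl(r^{-1}|z-z'|e^{2K\Sigma}\bigr)^\epsilon.
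$$
If $\varrho(z,z')<1$, then $|z-z'|<r$. Hölder's inequality with exponents $2,4,4$, together with (6.1) and (2.3), gives
$$
\mathbb E\varrho(Y,Y')\le\Bigl(r^{-1}|z-z'|\,e^{K\Sigma-M}\,e^{2K(\Sigma/4+2K_0)}\Bigr)^\epsilon\le e^{-\epsilon}\varrho(z,z').
$$
So $\mathcal W^T_\varrho\le e^{-\epsilon}\varrho$ where $\varrho<1$, and $\mathcal W^T_\varrho\le\varrho$ everywhere. By (7.1), both bounds hold for every positive integer multiple of $T$.

**A small set.** For all $t,\rho>0$, the event $\{\sup_{s\le t}\|\zeta_s\|\le\rho\}$ has positive probability. Indeed, with positive probability there are no jumps above a given small threshold. The remaining jumps form an independent martingale of small variance, to which Doob's inequality applies.

Put $R=8K_0$. Choose a large multiple $t_*$ of $T$ and a small $\rho$. By (2.2), on the above event all solutions starting in $\mathcal B_R$ lie, at time $t_*$, in a neighbourhood of $0$ on which $\varrho\le1/2$. Coupling with equal noises, we obtain $\theta_1<1$ such that
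$$
\mathcal W_\varrho^{t_*}\le\theta_1\varrho\qquad\text{whenever }\varrho<1\text{ or }\Sigma\le R. \tag{7.2}
$$

**Global contraction.** Choose $\beta>0$ with $\theta_1(1+2\beta K_0)<1$, and put $\tilde\varrho=\sqrt{\varrho\,(1+\beta\Sigma)}$. By Cauchy–Schwarz and Lemma 3,
$$
\bigl(\mathcal W^{t_*}_{\tilde\varrho}\bigr)^2\le\mathcal W^{t_*}_\varrho\cdot\bigl(1+\beta\Sigma/4+2\beta K_0\bigr).
$$
In the cases covered by (7.2), the right side is at most $\theta_1(1+2\beta K_0)\tilde\varrho^2$. Otherwise $\varrho=1$ and $\Sigma>R$, and it is at most
$$
1+\frac{\beta\Sigma}2\le\frac{1+\beta R/2}{1+\beta R}\,\tilde\varrho^2.
$$
Thus $\mathcal W^{t_*}_{\tilde\varrho}\le\theta\tilde\varrho$ everywhere, for some $\theta<1$.

Let $\mu_*$ be the invariant measure from Proposition 8. Iterating with (7.1), and using $\varrho\le\tilde\varrho$, gives
$$
\mathcal W_\varrho\bigl(\mathcal P_{nt_*}(z,\cdot),\mu_*\bigr)\le C\theta^nU(z)^{1/2}\le C\theta^n(1+\|z\|_{\mathbb H}). \tag{7.3}
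$$

**Return to the energy norm.** Let $s\in[1,t_*+1]$, and drive two solutions by the same noise. The second estimate in (2.12), with (2.13) and Cauchy–Schwarz, gives
$$
\mathbb E\|Z_s-Z_s'\|_{\mathbb H}^\epsilon\le C\bigl(|z-z'|\,e^{C_0\Sigma/c}\,\Sigma\bigr)^\epsilon\le C\bigl(|z-z'|e^{K\Sigma}\bigr)^\epsilon.
$$
Hence $\mathcal W(\mathcal P_s(z,\cdot),\mathcal P_s(z',\cdot))\le C\varrho(z,z')$.

For $t\ge1$, write $t=nt_*+s$ with $s\in[1,t_*+1]$. Then (7.1) and (7.3) give (1.2). For $t<1$ the bound is trivial. Since every transition law converges to $\mu_*$, there is no other invariant probability measure. This proves Theorem 5, and hence Theorem 1. ∎
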